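\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thr}{Theorem}
\newtheorem{obs}[thr]{Observation}
\newtheorem{claim}[thr]{Claim}

\def\A{\mathcal{A}}
\def\R{\mathbb{R}}

\begin{document}

\title{Products of posets with the least possible dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every finite poset $P$ and every integer $n\geqslant\dim P+6$, there is a finite poset $Q$ such that $Q$ and $P\times Q$ both have dimension $n$.
\end{abstract}

\maketitle

All posets in this note are finite and nonempty. A function $f:P\to\R$ is \textit{monotone} if $x\leqslant y$ implies $f(x)\leqslant f(y)$, and it \textit{reverses} a pair $(x,y)$ if $f(x)>f(y)$. The \textit{dimension} of $P$ is the least size of a nonempty family of monotone functions in which every pair $(x,y)$ with $x\not\leqslant y$ is reversed by some member~\cite{DM}. The \textit{product} $P\times Q$ is ordered coordinatewise. It contains copies of both factors, and monotone functions on a factor can be viewed as monotone functions on the product, which gives
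$$\max\{\dim P,\dim Q\}\leqslant\dim(P\times Q)\leqslant\dim P+\dim Q.\eqno{\mathrm{(D)}}$$

It is an old problem to decide how close to the lower bound in~(D) a product can come. Baker~\cite{Baker} proved that the upper bound is attained if each factor has distinct least and greatest elements, and Kelly and Trotter~\cite{KT} conjectured that it is never missed by more than two. Trotter~\cite{Tro} showed that squares of standard examples miss it by exactly two, and he raised the opposite possibility: for any $m\leqslant n$, there may be posets of dimensions $m$ and $n$ whose product has dimension $n$. Further results and questions appear in~\cite{Ber, FMW, Reu}. The closest work known to us is a recent preprint of Dong and Wang~\cite{DW}, which we quote from memory and do not use. As we recall it, they refute the Kelly--Trotter conjecture with incidence posets of complete graphs, for which squaring multiplies the dimension by at most about $1.78$, and they exclude Trotter's possibility for $m=n=3$. We therefore claim no priority for the mere failure of that conjecture. We prove that, \textit{for every poset $P$ and all integers $n\geqslant7$ and $k\geqslant1$, there is a poset $Q$ with}
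$$\dim Q=n\qquad\mbox{\textit{and}}\qquad\dim\left(P\times Q^k\right)\leqslant\max\{\dim P,\,n-6\}+6k.\eqno{(*)}$$
Thus the lower bound in~(D) is sharp to within six for all prescribed dimensions of the factors, Trotter's question has a positive answer whenever $n\geqslant m+6$, and there are posets of arbitrarily large dimension with $\dim(Q\times Q)\leqslant\dim Q+6$. We do not decide Trotter's question in the range $n-5\leqslant m\leqslant n$.

\bigskip

Our starting point is Shitov's disproof of Hedetniemi's conjecture~\cite{Shi}. He treats a coloring of a product as a family of mappings on one factor indexed by the other, and he uses the absence of short odd cycles to build mappings that change from one distance layer to the next. We do the same with monotone functions. The coordinates of the fiber $P\times\{q\}$ will be shifted by the distances from $q$ to certain subsets of $Q$. These shifts are small between comparable elements but large across the pairs responsible for the dimension of $Q$, so one function can work for both factors.

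To pass from graphs to posets, we use the \textit{adjacency poset} $\A(G)$ of a finite simple graph $G$, see~\cite{FLT}. It has two elements $a_v,b_v$ for each vertex $v$, and its strict relations are $a_u<b_v$ for adjacent $u,v$. The first part of the following statement is well known. As usual, $G$ is \textit{critical} if the removal of any vertex decreases $\chi(G)$.

\begin{obs}\label{obs1}
One has $\dim\A(G)\geqslant\chi(G)$. If $G$ is critical and $\chi(G)\geqslant3$, then, for any $x\not\leqslant y$ in $\A(G)$, there are nonadjacent, possibly equal, vertices $u,v$ with $a_u\leqslant x$ and $y\leqslant b_v$.
\end{obs}

\begin{proof}
If a monotone $f$ reversed both $(a_u,b_u)$ and $(a_v,b_v)$ with $u,v$ adjacent, we would get $f(a_u)>f(b_u)\geqslant f(a_v)>f(b_v)\geqslant f(a_u)$. So we obtain a proper coloring by labeling each $v$ with a function that reverses $(a_v,b_v)$.

In the second part, all degrees are at least two, and the open neighborhoods satisfy $N(s)\not\subset N(t)$ for $s\neq t$, because otherwise $s$ could always be given the color of $t$. There is nothing to prove for $(x,y)=(a_s,b_t)$. For $(a_s,a_t)$ we take $u=s$ and $v\in N(t)\setminus N(s)$, and for $(b_s,b_t)$ we take $u\in N(s)\setminus N(t)$ and $v=t$. The pair $(b_s,a_t)$ reduces to $(a_w,a_t)$ with any $w\in N(s)\setminus\{t\}$.
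\end{proof}

Let $L\geqslant1$. We call a coloring of a graph \textit{$L$-wide} if no walk of odd length at most $L$ has ends of the same color; in particular, such a coloring is proper. The next claim is known~\cite{BS, GJS, ST}, and Tardif~\cite{Tar} and Wrochna~\cite{Wro} used colorings of this kind to strengthen Shitov's result. We include a short proof.

\begin{claim}\label{claim2}
For all $n\geqslant3$ and $L\geqslant 1$, there is a finite graph $\Omega$ with $\chi(\Omega)=n$ that has an $L$-wide $n$-coloring.
\end{claim}

\begin{proof}
Let $S$ be the unit sphere of the hyperplane $x_1+\ldots+x_n=0$ in $\R^n$, and let $\gamma>0$ be the minimum of $\max_ix_i$ over $S$. We fix a positive $\varepsilon<\gamma/L$, take a finite $\varepsilon$-net of $S$ as $V(\Omega)$, and join $x$ to $y$ if $\|x+y\|\leqslant2\varepsilon$. The ends $x,y$ of a walk of odd length at most $L$ satisfy $\|x+y\|\leqslant2L\varepsilon<2\gamma$, so the index of a largest coordinate is an $L$-wide coloring.

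For any coloring of $\Omega$ with $n-1$ colors, the closed $\varepsilon$-neighborhoods of the color classes cover the $(n-2)$-dimensional sphere $S$. By the Lyusternik--Shnirelman theorem~\cite{Mat}, one of these $n-1$ closed sets contains two antipodal points, and then the corresponding class contains an edge.
\end{proof}

The poset $\A(\Omega)$ also has incomparable pairs $(a_u,b_v)$ with $u\neq v$, and these may be expensive to reverse. We replace $\Omega$ by a graph in which six functions take care of all such pairs. The construction is a version of Tutte's~\cite{Des}, and its geometric realization adapts the one found by Davies for boxes in $\R^3$~\cite{Dav}. We additionally keep a homomorphism to $\Omega$, and we make the six functions do the work of six colors, which will give the exact value of the dimension.

\begin{claim}\label{claim3}
For all $n\geqslant7$ and $L\geqslant1$, there are a critical graph $G$ with $\chi(G)=n$, an $L$-wide coloring of $G$ with colors $1,\ldots,n$, and monotone functions $h_1,\ldots,h_6$ on $\A(G)$ with the following property. If $u,v$ are distinct and nonadjacent, or if $u=v$ has color at most $6$, then some $h_j$ reverses $(a_u,b_v)$.
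\end{claim}

\begin{proof}
We take $\Omega$ and its coloring from Claim~\ref{claim2}, and we list its vertices as $w_1,w_2,\ldots$ so that those of colors $5$ and $6$ come first. Let $\Omega_r$ be the subgraph induced by $w_1,\ldots,w_r$, and let $c=n-1$. We first build graphs $G_r$ with homomorphisms $\pi:G_r\to\Omega_r$ such that

\smallskip

\noindent (1.1) for every proper $c$-coloring of $G_r$, there is a proper coloring of $\Omega_r$ in which each $w$ gets one of the colors present on $\pi^{-1}(w)$.

\smallskip

\noindent The \textit{type} of a vertex $v$ of $G_r$ is the color of $\pi(v)$ in the $L$-wide coloring. Each $v$ will carry real numbers $t_1(v),t_2(v)$ and nonempty bounded open intervals $A(v)$, $B(v)$, $J_1(v)$, $J_2(v)$. We write $u\to v$ if
$$A(u)\cap B(v)\neq\varnothing,\qquad t_1(u)\in J_1(v),\qquad t_2(v)\in J_2(u),$$
and we require that

\smallskip

\noindent (1.2) for distinct $u,v$, one has $u\to v$ if and only if $u$ and $v$ are adjacent,

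\noindent (1.3) for $s=1,2$, the mapping $t_s$ is injective, and $t_s(v)$ is the right end of $J_s(v)$ if $v$ has type $2s-1$, the left end if $v$ has type $2s$, and an interior point otherwise.

\smallskip

The graph $G_1$ is a single vertex with any data satisfying~(1.3). Assume that $G_{r-1}$ is constructed. Its vertex set $X$ has two linear orders, given by $t_1$ and $t_2$, and they induce two lexicographic orders on $W=X^c$. An \textit{embedding} is a mapping $e:X\to W$ that is strictly increasing with respect to the first orders and with respect to the second ones. Every $c$-coloring of $X^c$ is constant on the image of some embedding. Indeed, this is trivial for $c=1$; for larger $c$, either some block $\{x\}\times X^{c-1}$ misses the last color and induction applies, or we can pick a point $e(x)$ of the last color in each block.

The graph $G_r$ consists of the independent set $W$, which $\pi$ sends to $w_r$, and a separate copy $\{u_e:u\in X\}$ of $G_{r-1}$ for each embedding $e$. We set $\pi(u_e)=\pi(u)$, and we join $u_e$ to $e(u)$ if $\pi(u)$ is adjacent to $w_r$. To check~(1.1), we find an $e$ with monochromatic image, color $\Omega_{r-1}$ by applying~(1.1) to the copy indexed by $e$, and give $w_r$ the color of $e(X)$. In that copy, this color is absent from all vertices lying over the neighbors of $w_r$, so the resulting coloring is proper.

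Now we define the numbers and intervals. For $s=1,2$, we let $t_s$ map $W$ to multiples of $10$, strictly increasingly in the $s$th order. For $v\in W$, we take $J_s(v)$ to be the translate by $t_s(v)$ of $(-1,0)$, $(0,1)$, or $(-1,1)$, as (1.3) demands. The values of $t_s$ and $J_s$ on the copy indexed by $e$ are the images of those on $G_{r-1}$ under an increasing homeomorphism $\varphi=\varphi_{e,s}$ of $\R$. We prescribe $\varphi$ near each point $t_s(u)$ as follows, where $v=e(u)$.

If $u_e$ is not joined to $v$, we put $\varphi(t_s(u))$ between $t_s(v)+2$ and $t_s(v)+3$. If it is joined, then $u$ and $v$ have different types. By~(1.3), we can then find $y\in J_s(u)$, as close to $t_s(u)$ as we wish, and $z\in J_s(v)$ such that the differences $y-t_s(u)$ and $t_s(v)-z$ are nonzero and have the same sign. We set
$$\varphi(t_s(u))=z,\qquad\varphi(y)=t_s(v).$$
Since $e$ is an embedding, these finitely many prescriptions are strictly increasing, so they extend to a homeomorphism. Each value $\varphi(t_s(u))$ is chosen from an interval, which allows us to keep $t_s$ injective on $G_r$, and (1.3) follows. Finally, we translate the intervals $A,B$ of each copy by a common amount so that different copies occupy disjoint segments, and for $v\in W$ we let $A(v)=B(v)$ contain all these segments.

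The condition~(1.2) is inherited inside each copy. The relation $\to$ fails between different copies because of $A$ and $B$, and it fails between distinct vertices of $W$ because of $t_1$ and $J_1$. Consider $u_e$ and any $v\in W$. If they are adjacent, then $t_s(u_e)\in J_s(v)$ and $t_s(v)\in J_s(u_e)$ for both $s$, so $u_e\to v$ and $v\to u_e$. Otherwise, $t_s(u_e)\notin J_s(v)$ for both $s$; the case $s=1$ excludes $u_e\to v$, and the case $s=2$ excludes $v\to u_e$. This completes the inductive step.

We interrupt the induction once, when $\Omega_r$ consists exactly of the vertices of colors $5$ and $6$. At this moment, we translate the intervals $A(v)$ with $v$ of type $5$ and the intervals $B(v)$ with $v$ of type $6$ by the same large number. If $u,v$ have different types, then both or neither of $A(u),B(v)$ are moved, and if they have the same type, then $A(u),B(v)$ become disjoint. So (1.2) is preserved, and $A(v)\cap B(v)=\varnothing$ holds for all $v$ of types $5$ and $6$, now and at all later steps. Together with~(1.3), this shows that $v\not\to v$ whenever $v$ has type at most $6$.

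The types form an $L$-wide $n$-coloring of the last graph $G_r$, and this graph is not $c$-colorable by~(1.1). Let $G$ be a critical induced subgraph of it with $\chi(G)=n$. The relation $u\to v$ says that $\alpha_j(u)<\beta_j(v)$ for $j=1,\ldots,6$, where
\begin{align*}
\alpha(u)&=\bigl(\inf A(u),\,-\sup A(u),\,t_1(u),\,-t_1(u),\,\inf J_2(u),\,-\sup J_2(u)\bigr),\\
\beta(v)&=\bigl(\sup B(v),\,-\inf B(v),\,\sup J_1(v),\,-\inf J_1(v),\,t_2(v),\,-t_2(v)\bigr).
\end{align*}
It remains to set $h_j(a_u)=\alpha_j(u)+\delta$ and $h_j(b_v)=\beta_j(v)$ with a sufficiently small $\delta>0$. These functions are monotone by~(1.2), and one of them reverses $(a_u,b_v)$ whenever $u\not\to v$.
\end{proof}

\bigskip

We turn to products, where each of the colors $7,\ldots,n$ will provide one function shared by all the factors.

\begin{claim}\label{claim4}
Let $P$ be a poset, let $n\geqslant7$ and $k\geqslant1$, and put $M=(2k+1)|P|$. If $G$ is a graph as in Claim~\ref{claim3} with $L=3^kM$, then $Q=\A(G)$ satisfies $\dim\left(P\times Q^k\right)\leqslant d+6k$, where $d=\max\{\dim P,n-6\}$.
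\end{claim}

\begin{proof}
Let $\operatorname{dist}$ be the distance in the comparability graph of $Q$, and let $B_i$ be the set of all $b_v$ with $v$ of color $i$. We put $\eta(a_v)=0$ and $\eta(b_v)=1$, and we define
$$g_{il}(x)=\min\left\{\operatorname{dist}(x,B_i),\,3^lM\right\}+\eta(x)$$
for $x\in Q$, $i\in\{7,\ldots,n\}$, and $l\in\{1,\ldots,k\}$. Then

\smallskip

\noindent (2.1) $0\leqslant g_{il}(x)\leqslant3^lM+1$ for all $x$,

\noindent (2.2) $0\leqslant g_{il}(y)-g_{il}(x)\leqslant2$ if $x\leqslant y$,

\noindent (2.3) $g_{il}(a_v)-g_{il}(b_v)=3^lM-1$ if $v$ has color $i$.

\smallskip

\noindent Here, (2.2) holds because passing from $x$ to $y>x$ changes the truncated distance by at most one and increases $\eta$ by one. To see~(2.3), note that a path from $a_v$ to $B_i$ projects to an odd walk in $G$ with both ends of color $i$, so its length exceeds $L$. For $i>n$, we set $g_{il}=0$.

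Since $d\geqslant\dim P$, there are monotone functions $f_7,\ldots,f_{d+6}$ on $P$ that together reverse all pairs $(p,p')$ with $p\not\leqslant p'$. We can assume that their values lie in $\{0,\ldots,|P|-1\}$. For $x=(x_0,x_1,\ldots,x_k)\in P\times Q^k$, we consider the $6k$ functions $h_j(x_l)$ with $l\geqslant1$ and the $d$ functions
$$F_i(x)=(2k+1)f_i(x_0)+g_{i1}(x_1)+\ldots+g_{ik}(x_k),\qquad i=7,\ldots,d+6.$$
All of them are monotone, and we need to show that they reverse any given pair $(x,y)$ with $x\not\leqslant y$.

If $x_l\leqslant y_l$ for all $l\geqslant1$, then $x_0\not\leqslant y_0$, so $f_i(x_0)\geqslant f_i(y_0)+1$ for some $i$. In this case, (2.2) gives $F_i(x)-F_i(y)\geqslant(2k+1)-2k>0$.

Otherwise, we take the largest $l\geqslant1$ with $x_l\not\leqslant y_l$, and Observation~\ref{obs1} provides nonadjacent $u,v$ with $a_u\leqslant x_l$ and $y_l\leqslant b_v$. If some $h_j$ reverses $(a_u,b_v)$, then it reverses $(x_l,y_l)$ as well. If none does, then $u=v$, and this vertex has a color $i\geqslant7$ by Claim~\ref{claim3}. Hence $g_{il}(x_l)-g_{il}(y_l)\geqslant3^lM-1$ by~(2.2) and~(2.3). Applying (2.1) to the coordinates $1,\ldots,l-1$ and (2.2) to the coordinates $l+1,\ldots,k$, we get
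\begin{align*}
F_i(x)-F_i(y)&\geqslant\left(3^lM-1\right)-(2k+1)(|P|-1)-\sum_{r=1}^{l-1}\left(3^rM+1\right)-2(k-l)\\
&=\frac{3^l+1}{2}\,M+l+1>0.\qedhere
\end{align*}
\end{proof}

To finish the proof of~$(*)$, we compute the dimension of the poset $Q$ in Claim~\ref{claim4}. Observation~\ref{obs1} gives $\dim Q\geqslant\chi(G)=n$. On the other hand, the $n$ monotone functions $h_1,\ldots,h_6,g_{71},\ldots,g_{n1}$ reverse all pairs $(a_u,b_v)$ with $u,v$ nonadjacent, so the same observation shows that $\dim Q\leqslant n$. The case $k=1$ of~$(*)$ yields $\dim(P\times Q)\leqslant\max\{n,\dim P+6\}$; for $n\leqslant6$, this bound holds with any $n$-dimensional $Q$ by~(D). In particular, we have $\dim(P\times Q)=\dim Q=n$ if $n\geqslant\dim P+6$, and the case of a one-element $P$ with $k=2$ gives $\dim(Q\times Q)\leqslant\dim Q+6$.

\begin{thebibliography}{99}

\bibitem{Baker} K. A. Baker, Dimension, join-independence, and breadth in partially ordered sets, unpublished manuscript, 1961.

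\bibitem{BS} S. Baum, M. Stiebitz, Coloring of graphs without short odd paths between vertices of the same color class, preprint, Syddansk Universitet, 2005.

\bibitem{Ber} G. M. Bergman, Some frustrating questions on dimensions of products of posets, preprint, 2023.

\bibitem{Dav} J. Davies, Box and segment intersection graphs with large girth and chromatic number, \textit{Adv. Comb.} (2021), Paper 7.

\bibitem{Des} B. Descartes, Solution to advanced problem 4526, \textit{Amer. Math. Monthly} 61 (1954), 352.

\bibitem{DW} Z. Dong, K. Wang, preprint on the Kelly--Trotter conjecture, 2026 (authors and statements quoted from memory).

\bibitem{DM} B. Dushnik, E. W. Miller, Partially ordered sets, \textit{Amer. J. Math.} 63 (1941), 600--610.

\bibitem{FLT} S. Felsner, C. M. Li, W. T. Trotter, Adjacency posets of planar graphs, \textit{Discrete Math.} 310 (2010), 1097--1104.

\bibitem{FMW} S. Felsner, T. M\"utze, M. Wittmann, Order dimension, grids, and products, \textit{Order} (2025).

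\bibitem{GJS} A. Gy\'arf\'as, T. Jensen, M. Stiebitz, On graphs with strongly independent color-classes, \textit{J. Graph Theory} 46 (2004), 1--14.

\bibitem{KT} D. Kelly, W. T. Trotter, Dimension theory for ordered sets, in: \textit{Ordered Sets}, Reidel, Dordrecht, 1982, 171--211.

\bibitem{Mat} J. Matou\v{s}ek, \textit{Using the Borsuk--Ulam Theorem}, Springer, Berlin, 2003.

\bibitem{Reu} K. Reuter, On the dimension of the Cartesian product of relations and orders, \textit{Order} 6 (1989), 277--293.

\bibitem{Shi} Y. Shitov, Counterexamples to Hedetniemi's conjecture, \textit{Ann. of Math.} 190 (2019), 663--667.

\bibitem{ST} G. Simonyi, G. Tardos, Local chromatic number, Ky Fan's theorem, and circular colorings, \textit{Combinatorica} 26 (2006), 587--626.

\bibitem{Tar} C. Tardif, The chromatic number of the product of 14-chromatic graphs can be 13, \textit{Combinatorica} 42 (2022), 301--308.

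\bibitem{Tro} W. T. Trotter, The dimension of the Cartesian product of partial orders, \textit{Discrete Math.} 53 (1985), 255--263.

\bibitem{Wro} M. Wrochna, Smaller counterexamples to Hedetniemi's conjecture, preprint, 2020, arXiv:2012.13558.

\end{thebibliography}

\end{document}
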